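\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Jel}{\mathrm{Jel}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\UEG}{\mathrm{UEG}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Truncated Electric Fields and the Jellium Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

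\begin{abstract}
Building on the fluid layer of Lewin, Lieb and Seiringer (Phys.\ Rev.\ B 100, 035127 (2019)), we give a short proof that Jellium, periodic Jellium and the classical uniform electron gas have the same energy per unit volume in every dimension $d\geq2$. For $d\geq3$ this theorem is due to Cotar and Petrache and to Lewin, Lieb and Seiringer, and for $d=2$ to Lauritsen. We obtain both nontrivial inequalities from one construction: an electric field is multiplied by a cutoff function, and the trial state is read off from the divergence of the product. No multipole expansion, Fourier analysis or packing of balls is needed.

\medskip\noindent
\textbf{Mathematics subject classification:} 82B05.\\
\textbf{Keywords:} Jellium, Uniform electron gas, Thermodynamic limit, Screening.
\end{abstract}

\section{Introduction}

Jellium describes point electrons that repel each other in a uniform background of the opposite charge. Its ground state energy per unit volume can be defined in a large container, on a large torus, or by dropping the background and requiring the electron density to be constant. The three definitions were shown to agree for $d\geq3$ in \cite{CP,LLS19} and for $d=2$ in \cite{Lau}. Here we give a simpler proof, which is the same for all $d\geq 2$.

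Averaging a crystal over translations makes its density constant, but the resulting surface charge can cost an energy proportional to the volume \cite{LL}. The way around this found in \cite{LLS19}, and followed in \cite{Lau}, has three parts. First, a crystal with no dipole moment is surrounded by a fluid and then averaged. This leaves a nonconstant density near the boundary, which is handled in \cite{LLS19} by a strengthened thermodynamic limit, and in \cite{Lau} by reshaping the fluid and expanding the new error terms. Second, the energy of the large crystal is identified with the periodic energy by Fourier analysis. Third, the torus is compared with the container by a Swiss cheese packing and a periodic version of Newton's theorem. A packing of balls is also used in Csirik's recent proof of the quantum analogue in $d=3$ \cite{Csi}.

We replace all three parts by the product rule. Let $E$ be an electric field, so that $\dv E$ is the electron density minus the background, and let $\theta$ be a cutoff function. The charge
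\begin{equation}\label{eq.product}
\dv(\theta E)=\theta\dv E+\nabla\theta\cdot E
\end{equation}
is neutral, and its energy is at most that of the field $\theta E$. It is also linear in $E$, so it averages to exactly zero when a periodic field is translated behind a fixed cutoff. What remains is to check that adding the background to \eqref{eq.product} gives a nonnegative density, from which electrons can be drawn. This holds when $\theta$ varies slowly enough. Truncating a periodic field then bounds the uniform electron gas by periodic Jellium, and truncating the field of a Jellium minimiser bounds periodic Jellium by Jellium.

The order of the inequalities and the layer of independent particles are taken from \cite{LLS19}, and the aim of an exactly constant density from \cite{Lau}. The smearing of point charges goes back to \cite{Ons,LN}. Changing a field near the boundary and then projecting onto gradients is the idea behind the screening constructions of \cite{ACO,SS,RS,PS}, where the new field is assembled from solutions of boundary value problems. Our contribution is the observation that a plain cutoff suffices, because a fluid can absorb the term $\nabla\theta\cdot E$.

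\section{Three Versions of the Jellium Energy}

Throughout, $d\geq2$ and the density is $1$. The Coulomb potential is $V(x)=-\log|x|$ for $d=2$ and $V(x)=|x|^{2-d}$ for $d\geq3$. We define $c_d>0$ by $-\Delta V=c_d\delta_0$ and write
\[
D(f)=\frac12\iint V(x-y)f(x)f(y)\ud x\ud y,
\qquad C_\ell=(-\ell/2,\ell/2)^d.
\]
Let $\Omega_N=N^{1/d}\Omega$, where $\Omega$ is a bounded open convex set of volume $1$.

In Jellium the background fills $\Omega_N$ and the electrons may be anywhere in $\R^d$. The energy is
\[
\cE_\Jel(\Omega_N,x_1,\dots,x_N)=\sum_{j<k}V(x_j-x_k)-\sum_{j=1}^N\int_{\Omega_N}V(x_j-y)\ud y+D(\one_{\Omega_N}),
\]
and $e_\Jel=\lim_{N\to\infty}N^{-1}\inf\cE_\Jel(\Omega_N,\cdot)$.

In periodic Jellium, $n=\ell^d$ electrons live on the torus $\R^d/\ell\Z^d$. Let $G_\ell$ be the $\ell\Z^d$-periodic function of mean zero with $-\Delta G_\ell=c_d(\sum_{z\in\ell\Z^d}\delta_z-\ell^{-d})$. Then $G_\ell(x)=\ell^{2-d}G_1(x/\ell)$, and $H=G_1-V$ is continuous at the origin. Put
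\[
m_\ell=\lim_{x\to0}\big(G_\ell(x)-V(x)\big)=
\begin{cases}
H(0)+\log\ell&\text{if }d=2,\\
\ell^{2-d}H(0)&\text{if }d\geq3.
\end{cases}
\]
The energy is
\[
\cE_{\per,\ell}(x_1,\dots,x_n)=\sum_{j<k}G_\ell(x_j-x_k)+\frac n2m_\ell,
\]
and $e_\per=\lim_{n\to\infty}n^{-1}\min\cE_{\per,\ell}$.

In the uniform electron gas a state is a probability measure $\P$ on $\R^{dN}$, and its density $\rho_\P$ is the sum of its $N$ marginals. One sets
\[
\cE_\Ind(\one_{\Omega_N})=\inf_{\P:\ \rho_\P=\one_{\Omega_N}}\int\sum_{j<k}V(x_j-x_k)\ud\P-D(\one_{\Omega_N})
\]
and $e_\UEG=\lim_{N\to\infty}N^{-1}\cE_\Ind(\one_{\Omega_N})$.

The limits $e_\Jel$ and $e_\UEG$ are known to exist and to be independent of the shape of the domains, also for more general regular sequences $\Omega_N$. See \cite{LN,SM} for the first, and \cite[Theorem 2.6]{LLS18} and, for $d=2$, \cite[Section 2]{Lau} for the second. This is part of the definition of the two constants, and we use it only to evaluate them on cubes. For $N=L^d$ we thus put
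\[
e_\Jel(N)=\frac{\inf\cE_\Jel(C_L,\cdot)}N,\qquad
e_\per(N)=\frac{\min\cE_{\per,L}}N,\qquad
e_\UEG(N)=\frac{\cE_\Ind(\one_{C_L})}N.
\]

\begin{thm}[\cite{CP,LLS19,Lau}]\label{thm.main}
For every $d\geq2$ these three sequences converge to the same finite limit. Hence $e_\Jel=e_\per=e_\UEG$.
\end{thm}

\noindent
Our proof includes the convergence of the three sequences and uses no earlier result on thermodynamic limits.

One comparison is immediate. If $\rho_\P=\one_{C_L}$, then the quantity minimised in $\cE_\Ind(\one_{C_L})$ equals $\int\cE_\Jel(C_L,\cdot)\ud\P$. Therefore
\begin{equation}\label{eq.easy}
e_\Jel(N)\leq e_\UEG(N).
\end{equation}
After some preparation in Section~\ref{sec.fields}, we prove the other two comparisons in Sections~\ref{sec.ueg} and~\ref{sec.per}.

\section{Electric Fields and Independent Particles}\label{sec.fields}

All charge densities $f$ below are bounded and compactly supported in $\R^d$. We write $D_\ell(f)$ for $D(f)$ with $V$ replaced by $G_\ell$, and $f^\per=\sum_{z\in\ell\Z^d}f(\cdot-z)$. Divergences are taken in the sense of distributions. We first recall that the electric field has the least energy among fields with a given divergence.

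\begin{prop}[Thomson's principle]\label{prop.thomson}\leavevmode
\begin{enumerate}
\item[(a)] Suppose $\int f=0$ and let $E=-c_d^{-1}\nabla V*f$. Then $\dv E=f$, and every compactly supported $F\in L^2$ with $\dv F=f$ satisfies
\[
D(f)=\frac{c_d}2\int_{\R^d}|E|^2\leq\frac{c_d}2\int_{\R^d}|F|^2.
\]
\item[(b)] For any $f$, the periodic field $E=-c_d^{-1}\nabla G_\ell*f$ is bounded, has mean zero, and $\dv E=f^\per-\ell^{-d}\int f$. Every periodic $F\in L^2_{\mathrm{loc}}$ with $\dv F=\dv E$ satisfies
\[
D_\ell(f)=\frac{c_d}2\int_{C_\ell}|E|^2\leq\frac{c_d}2\int_{C_\ell}|F|^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $u=V*f$ in (a) and $u=G_\ell*f$ in (b). The kernels have locally integrable gradients, so $u$ is $C^1$. In (a), integration by parts gives $2D(f)=\int u\dv F=c_d\int E\cdot F$. The same holds with $E$ in place of $F$, since neutrality gives $u=O(|x|^{1-d})$ and $E=O(|x|^{-d})$ at infinity. The Cauchy--Schwarz inequality now proves the claim. In (b) we have $2D_\ell(f)=\int_{C_\ell}u\dv F$ because $u$ has mean zero, and we argue in the same way on the torus.
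\end{proof}

Next we turn densities into particles. Let $g_1,\dots,g_m$ be probability densities, and let $\varphi\geq0$, the \emph{fluid}, have integer mass $M\geq1$. The state
\[
\Q=g_1\otimes\dots\otimes g_m\otimes(\varphi/M)^{\otimes M}
\]
has density $\rho=\sum_ig_i+\varphi$. Expanding $D(\rho)$ and removing the diagonal terms gives
\begin{equation}\label{eq.sample}
\int\sum_{j<k}V(y_j-y_k)\ud\Q=D(\rho)-\sum_{i=1}^mD(g_i)-\frac{D(\varphi)}M.
\end{equation}
The same identity holds with $G_\ell$ and $D_\ell$ in place of $V$ and $D$.

Point charges will be smeared with $\chi_\eta=\one_{B_\eta}/|B_\eta|$, where $B_\eta$ is the ball of radius $\eta$ centred at $0$. By scaling, $G_\ell(x)-V(x)-m_\ell=\ell^{2-d}(H(x/\ell)-H(0))$. Hence, for $\ell\geq1$,
\begin{equation}\label{eq.self}
D_\ell(\chi_\eta)-D(\chi_\eta)-\tfrac12m_\ell\longrightarrow0\qquad\text{as }\eta/\ell\to0.
\end{equation}

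Finally, the \emph{cutoff of width $R$} in a bounded open set $A$ is
\[
\theta(x)=\min\{1,\ \dist(x,\R^d\setminus A)/R\}.
\]
It satisfies $|\nabla\theta|\leq1/R$, and $\nabla\theta=0$ almost everywhere on the sets $\{\theta=0\}$ and $\{\theta=1\}$. Since $\theta$ is Lipschitz, \eqref{eq.product} holds whenever $E$ and $\dv E$ are bounded. Moreover $\int\dv(\theta E)=0$.

\section{Upper Bound for the Uniform Electron Gas}\label{sec.ueg}

We begin by truncating the field of a periodic configuration.

\begin{prop}\label{prop.ueg}
For every $n=\ell^d\geq1$ we have
$\displaystyle\limsup_{N\to\infty}N^{-1}\cE_\Ind(\one_{\Omega_N})\leq e_\per(n)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n\in\overline{C_\ell}$ minimise $\cE_{\per,\ell}$. They are distinct on the torus. Fix $0<\eta,t<1/2$ and set
\[
f_j=(1-t)\chi_\eta(\cdot-x_j)+\frac tn\one_{C_\ell},\qquad f=\sum_{j=1}^nf_j,\qquad\mu=f^\per.
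\]
Each $f_j$ is a probability density supported in $C_{2\ell}$, and the uniform part ensures that $\mu\geq t$. Proposition~\ref{prop.thomson}(b) provides a bounded periodic field $E$ of mean zero with $\dv E=\mu-1$. For $a\in C_\ell$ write $E_a=E(\cdot-a)$ and $\mu_a=\mu(\cdot-a)$, and denote the average over $a$ by $\langle\cdot\rangle$.

Let $\theta$ be the cutoff in $\Omega_N$ of width $R=1+\|E\|_\infty/t$. This width does not depend on $N$. Define
\[
\rho_a=\one_{\Omega_N}+\dv(\theta E_a)=(\one_{\Omega_N}-\theta)+\theta\mu_a+\nabla\theta\cdot E_a.
\]
This function vanishes outside $\Omega_N$ and has mass $N$. It is nonnegative, because in $\Omega_N$ we have $1-\theta+\theta\mu_a\geq t$ and $|\nabla\theta\cdot E_a|\leq t$. Since $\langle E_a\rangle=0$, its average is exactly
\begin{equation}\label{eq.mean}
\langle\rho_a\rangle=\one_{\Omega_N}.
\end{equation}

We split $\rho_a$ into a crystal and a fluid. Let $Z$ be the set of $z\in\ell\Z^d$ such that $\theta=1$ on $z+C_{3\ell}$, and put
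\[
\varphi_a=\rho_a-\sum_{z\in Z}f(\cdot-z-a).
\]
Where $\theta<1$ nothing is subtracted. Where $\theta=1$ we have $\rho_a=\mu_a$, and we subtract only some of the terms of $\mu_a$. Thus $\varphi_a\geq0$. Its mass $M=N-n|Z|$ is a positive integer, namely the volume of the part of $\Omega_N$ not covered by the cells $z+C_\ell$, $z\in Z$. That part lies, up to a null set, within distance $R+2\sqrt d\,\ell$ of $\partial\Omega_N$. Hence $M=O(N^{1-1/d})$.

Our trial state is
\[
\P=\Bigg\langle\bigotimes_{z\in Z}\bigotimes_{j=1}^nf_j(\cdot-z-a)\otimes\Big(\frac{\varphi_a}M\Big)^{\otimes M}\Bigg\rangle.
\]
By \eqref{eq.mean} it has density $\one_{\Omega_N}$, and $\langle D(\rho_a)\rangle-D(\one_{\Omega_N})=\langle D(\rho_a-\one_{\Omega_N})\rangle$. So \eqref{eq.sample} gives
\begin{equation}\label{eq.trial}
\cE_\Ind(\one_{\Omega_N})\leq\big\langle D\big(\dv(\theta E_a)\big)\big\rangle-|Z|\sum_{j=1}^nD(f_j)-\frac{\langle D(\varphi_a)\rangle}M.
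\end{equation}
By the two parts of Proposition~\ref{prop.thomson}, the first term is at most
\[
\frac{c_d}2\int\theta(x)^2\big\langle|E_a(x)|^2\big\rangle\ud x=\frac{D_\ell(f)}n\int\theta^2\leq\frac NnD_\ell(f).
\]
Since $V$ is radially decreasing, the last term satisfies
\begin{equation}\label{eq.fluid}
-\frac{\langle D(\varphi_a)\rangle}M\leq-\frac M2V(\diam\Omega_N)=O(N^{1-1/d}\log N).
\end{equation}
As $|Z|/N\to1/n$, we obtain
\[
\limsup_{N\to\infty}\frac{\cE_\Ind(\one_{\Omega_N})}N\leq\frac1n\Big(D_\ell(f)-\sum_{j=1}^nD(f_j)\Big).
\]
The bracket is a polynomial in $t$. As $t\to0$ it tends to
\[
\sum_{j<k}(G_\ell*\chi_\eta*\chi_\eta)(x_j-x_k)+n\big(D_\ell(\chi_\eta)-D(\chi_\eta)\big).
\]
As $\eta\to0$ this tends to $\cE_{\per,\ell}(x_1,\dots,x_n)$, by \eqref{eq.self} and the continuity of $G_\ell$ away from $\ell\Z^d$.
\end{proof}

\begin{remark}
The argument breaks down for $d=1$, where $V(x)=-|x|$ and the bound in \eqref{eq.fluid} is of order $N$.
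\end{remark}

\section{Upper Bound for Periodic Jellium}\label{sec.per}

We now truncate the field of a Jellium minimiser, so that it fits on a slightly larger torus. We need two classical facts, see \cite{LN,SM} and \cite[Section II]{LLS19}, whose short proofs are given in the appendix.

\begin{prop}\label{prop.classical}
Let $n=\ell^d$. The infimum of $\cE_\Jel(C_\ell,\cdot)$ is attained at some $x_1,\dots,x_n\in\overline{C_\ell}$. For $\eta>0$ the smeared charge $q=\sum_j\chi_\eta(\cdot-x_j)-\one_{C_\ell}$ satisfies
\begin{equation}\label{eq.onsager}
D(q)\leq n\big(e_\Jel(n)+D(\chi_\eta)+\kappa\eta^2\big),
\end{equation}
where $\kappa$ depends only on $d$.
\end{prop}

\noindent
Since $q$ is neutral, $D(q)\geq0$, so $e_\Jel(n)$ is bounded below. It is bounded above by \eqref{eq.easy} and Proposition~\ref{prop.ueg}.

\begin{prop}\label{prop.per}
For large $N=L^d$ let $R=L^{d/(d+1)}$ and $n=n(N)=\lfloor(L-6R)^d\rfloor$. Then
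\[
\limsup_{N\to\infty}\big(e_\per(N)-e_\Jel(n)\big)\leq0.
\]
\end{prop}

\begin{proof}
Fix $0<\eta<1$ and take $\ell$, $x_j$ and $q$ as in Proposition~\ref{prop.classical}. Let $E=-c_d^{-1}\nabla V*q$. By \eqref{eq.onsager} and Proposition~\ref{prop.thomson}(a) we have $\int|E|^2\leq K N$, with $K$ depending only on $d$ and $\eta$.

Let $\theta$ be the cutoff of width $R$ in $C_L$, which equals $1$ on $C_{L-2R}$. The charge $q$ vanishes outside $C_{L-4R}$. So for $x\notin C_{L-2R}$ the components of $E$ are harmonic in the ball $x+B_R$, and the mean value property gives $|E(x)|^2\leq KN/|B_R|$. Consequently
\[
|\nabla\theta\cdot E|^2\leq\frac{KN}{|B_1|R^{d+2}}=\frac K{|B_1|R}\leq1
\]
for large $N$. Since $\nabla\theta$ vanishes outside $C_L\setminus C_\ell$, it follows that
\[
\varphi=\one_{C_L\setminus C_\ell}+\nabla\theta\cdot E\geq0.
\]
As $\theta q=q$, the product rule \eqref{eq.product} shows that
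\[
\rho:=\sum_{j=1}^n\chi_\eta(\cdot-x_j)+\varphi=\one_{C_L}+\dv(\theta E).
\]
In particular $\varphi$ has mass $M=N-n$, a positive integer of size $O(L^{d-1}R)$.

The $L\Z^d$-periodic extension of $\theta E$ has divergence $\rho^\per-1$. Thus Proposition~\ref{prop.thomson} yields
\[
D_L(\rho)\leq\frac{c_d}2\int|\theta E|^2\leq D(q),
\qquad D_L(\varphi)\geq0.
\]
We bound the minimum of $\cE_{\per,L}$ by its mean in the state $\bigotimes_j\chi_\eta(\cdot-x_j)\otimes(\varphi/M)^{\otimes M}$. By the periodic form of \eqref{eq.sample} and then \eqref{eq.onsager},
\begin{align*}
Ne_\per(N)&\leq D(q)-nD_L(\chi_\eta)+\tfrac12Nm_L\\
&\leq n\big(e_\Jel(n)+\kappa\eta^2\big)-n\big(D_L(\chi_\eta)-D(\chi_\eta)-\tfrac12m_L\big)+\tfrac12Mm_L.
\end{align*}
The second term is $o(N)$ by \eqref{eq.self}, and the third is $O(L^{d-1}R\log L)=o(N)$. Since $n/N\to1$ and $e_\Jel(n)$ is bounded, the upper limit in the statement is at most $\kappa\eta^2$. Now let $\eta\to0$.
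\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The function $N\mapsto(L-6R)^d$ tends to infinity and has derivative in $(0,1)$ for large $N$, so $n(N)$ takes every large integer value. Proposition~\ref{prop.per} therefore compares both the upper and the lower limits of $e_\per(N)$ and $e_\Jel(N)$. Together with \eqref{eq.easy} and Proposition~\ref{prop.ueg} for cubes, it gives
\begin{multline*}
\limsup e_\per(N)\leq\limsup e_\Jel(N)\leq\limsup e_\UEG(N)\\
\leq\liminf e_\per(N)\leq\liminf e_\Jel(N)\leq\liminf e_\UEG(N).
\end{multline*}
Hence all six quantities are equal. They are finite because $e_\Jel(N)$ is bounded.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop.classical}}

\begin{proof}
As a function of the position of one electron, say the first, the energy is a constant plus
\[
u=\sum_{k=2}^nV(\cdot-x_k)-V*\one_{C_\ell}.
\]
This function is lower semicontinuous, and $u(x)=-V(x)+O(|x|^{1-d})$ at infinity. So $u$ tends to $+\infty$ if $d=2$, and to $0$ from below if $d\geq3$. In both cases it attains its infimum. Outside $\overline{C_\ell}$ it is superharmonic and not constant, so by the minimum principle the infimum is attained in $\overline{C_\ell}$. We may thus move the electrons into $\overline{C_\ell}$ one at a time without raising the energy. A minimiser then exists by compactness and lower semicontinuity.

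By Newton's theorem, $w=V-V*\chi_\eta$ is nonnegative and vanishes outside $B_\eta$. By scaling, $\int w=\kappa\eta^2$ with $\kappa$ depending only on $d$. Also $V*\chi_\eta*\chi_\eta\leq V*\chi_\eta\leq V$. Therefore
\begin{align*}
D(q)-nD(\chi_\eta)
&=\sum_{j<k}(V*\chi_\eta*\chi_\eta)(x_j-x_k)-\sum_{j=1}^n\int_{C_\ell}(V-w)(x_j-y)\ud y+D(\one_{C_\ell})\\
&\leq\cE_\Jel(C_\ell,x_1,\dots,x_n)+n\kappa\eta^2,
\end{align*}
which is \eqref{eq.onsager}.
\end{proof}

\end{document}
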